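\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Nl}{\mathcal N_\lambda}
\newcommand{\wm}{|w|_-}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title{The Aronson-B\'enilan Estimate with Rough Sources and Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Aronson-B\'enilan estimate bounds from below the Laplacian of the pressure in the porous medium equation. Its known extensions to equations with a growth rate $G$ or a drift $b$ require derivatives of $G$ and higher derivatives of $b$. We prove an estimate of Calder\'on-Zygmund type instead. For every bounded weak solution, the amount by which the sharp Aronson-B\'enilan inequality fails is controlled in $L^r$ by $\|G\|_{L^r}+\|\nabla b\|_{L^r}$, for all finite $r$ above an explicit threshold. The estimate carries no weight, holds across the free boundary in every dimension, and is independent of the initial data. Bounded measurable growth rates and Lipschitz drifts give exponential integrability, which is optimal. Without drift, and with the pressure as a weight, the constant is independent of the dimension and of the stiffness of the Power-law.
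\end{abstract}

\maketitle

\section{Introduction}

A density $n(x,t)\ge0$ which moves down the gradient of its own pressure $p=p(n)$, is carried by a velocity field $b$, and grows at a rate $G$, satisfies the porous medium equation
\begin{equation}\label{eq:n}
\partial_t n-\diver(n\nabla p)+\diver(nb)=nG .
\end{equation}
The diffusion degenerates where $n$ vanishes. Solutions have a free boundary, across which $\nabla p$ typically jumps, so that $\Delta p$ is at best a measure. In 1979, Aronson and B\'enilan \cite{AB79} found that this measure is bounded from below. For $p=n^\gamma$, $G=0$ and $b=0$, in dimension $N$, they proved
\begin{equation}\label{eq:AB}
\Delta p\ \ge\ -\frac{N}{(N\gamma+2)\,t},
\end{equation}
with equality inside the support of the Barenblatt solution. We refer to this as the AB-estimate. Crandall and Pierre \cite{CP82} treated other pressure laws, and much of the regularity theory of the equation and of its free boundary is built on \eqref{eq:AB}, \emph{cf.} \cite{CF80,Vaz07}.

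The proof of \eqref{eq:AB} starts by applying the Laplacian to the equation for $p$, and derivatives then fall on $G$ and $b$. For the heat equation this loss can be avoided: by Calder\'on-Zygmund theory, a source in $L^r$ produces second derivatives in $L^r$. We show that the AB-estimate obeys the same principle. With $|w|_-=\max(0,-w)$, our main result for the Power-law $p=n^\gamma$, $\gamma>0$, is the space-time estimate
\begin{equation}\label{eq:intro}
\bigg\|\,\Big|\Delta p+\frac{N}{(N\gamma+2)\,t}\Big|_-\bigg\|_{L^r}\le C\big(\|G\|_{L^r}+\|\nabla b\|_{L^r}\big),
\qquad 2+\frac{2(N-1)}{N\gamma+2}<r<\infty .
\end{equation}
The constant depends only on $N$, $\gamma$ and $r$. When $G=0$ and $b=0$, this is exactly \eqref{eq:AB}.

\subsection{The Aronson-B\'enilan Estimate in Models of Tissue Growth}
In mechanical models of living tissue, $G$ depends on the pressure, on nutrients, and on the local composition of the tissue. For a decreasing function $G=G(p)$, Perthame, Quir\'os and V\'azquez \cite{PQV14} obtained a pointwise lower bound on $\Delta p+G$ and used it in the Hele-Shaw limit $\gamma\to\infty$. Several species with a common pressure satisfy a system
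\begin{equation}\label{eq:system}
\partial_t n_i-\diver(n_i\nabla p)=\sum_j F_{ij}\,n_j,\qquad p=p(n),\qquad n=\sum_i n_i .
\end{equation}
The total density then solves \eqref{eq:n} with $G=\sum_{i,j}F_{ij}n_j/n$. This rate is bounded, but it jumps at the interfaces between species.

Such models led to integral versions of the AB-estimate. Gwiazda, Perthame and \'Swierczewska-Gwiazda \cite{GPS19} bounded $|\Delta p|_-$ in $L^\infty_tL^2_x\cap L^3_{t,x}$, locally in space, for two species. They used the transport equation for $n_i/n$, and assumed $\gamma>\max(1,2-4/N)$ and that the total growth rates of the two species agree at $p=0$. They left open the removal of the last condition. Existence of solutions was later obtained by arguments which avoid the AB-estimate \cite{PX20,LX21}. Jacobs \cite{Jac22} removed the condition from the estimate by inserting a weight that vanishes at the free boundary, still differentiating $G$. For a single species with a nutrient, David and Perthame \cite{DP21} proved an $L^3$-estimate which is uniform in $\gamma$ and uses bounds on the space and time derivatives of the nutrient.

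For drifts, Kim and Zhang \cite{KZ21} proved a pointwise bound when $b$ has three bounded space derivatives. David and Schmidtchen \cite{DS24} obtained the $L^3$-estimate for gradient drifts under assumptions which include $\nabla b\in L^\infty_{\rm loc}$ and $\nabla\diver b\in L^{12/5}_{\rm loc}$. Pointwise estimates exploiting the structure of the critical Keller-Segel system are given in \cite{EFS25}.

Our starting point is the work of Bevilacqua, Perthame and Schmidtchen \cite{BPS20}. They compare the $L^1$, $L^2$ and $L^\infty$ versions of the argument for general pressure laws and $G=G(p)$. They point out that the $L^2$ version is the one suited to growth terms that cannot be differentiated with uniform control, and that weights vanishing at $p=0$ lose the information at the free boundary. Their unweighted $L^2$-estimate excludes the singular pressure law of \cite{DHV20}, and they leave open how to treat that law in $L^2$.

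To our knowledge, \eqref{eq:intro} is the first AB-estimate up to the free boundary which uses nothing about $G$ and $\nabla b$ but their integrability. A non-degenerate relative is the maximal regularity theory of Cirant and Goffi \cite{CG21} for viscous Hamilton-Jacobi equations. There the estimates are two-sided, which is impossible here.

\subsection{Pressure Laws and Weak Solutions}
We work on a flat torus $\T=\R^N/L\mathbb Z^N$ and set $Q_T=\T\times(0,T)$. No constant in our estimates depends on $L$ or $T$. Compactly supported solutions in $\R^N$ are covered by Remark \ref{rem:RN}.

The pressure law is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $p(0)=0$ and $p'>0$. As in \cite{BPS20}, let $q(p):=np'(n)$. We assume that there are constants $\gamma,\Gamma$ with
\begin{equation}\label{eq:H}
0<\gamma\le\frac{q(p)}{p}\le q'(p)\le\Gamma\qquad\text{for all }p>0 .
\end{equation}
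The middle inequality is the condition $(q/p)'\ge0$ of the $L^\infty$-theory in \cite{BPS20}. We write
\begin{equation}\label{eq:w}
\theta(p):=\frac{q(p)}p,\qquad
\alpha_0:=\inf_{p>0}\frac{q'(p)+2/N}{\theta(p)}\ge1,\qquad
w:=\Delta p+\frac1{\alpha_0\,\theta(p)\,t},
\end{equation}
where the monotone function $\theta$ is extended continuously to $p=0$.

For the Power-law, $q=\gamma p$ and $w$ is the quantity in \eqref{eq:intro}. For the singular law $p=\varepsilon n/(1-n)$, called the DHV law in \cite{BPS20}, we have $q=p+p^2/\varepsilon$. If the solution satisfies $p\le p_M$, we may continue $q$ beyond $p_M$ as a smooth convex function with bounded derivative. Then \eqref{eq:H} holds with $\gamma=1$.

The size of the data is measured by
\[
f:=|G|+|\nabla b| ,
\]
and we always assume that $f$ and $b$ belong to $L^2(Q_T)$. Let $\Phi(n):=\int_0^n\xi p'(\xi)\dd\xi$, so that $n\nabla p=\nabla\Phi(n)$. A \emph{weak solution} is a function $0\le n\in L^\infty(Q_T)$, with $\Phi(n)\in L^2(0,T;H^1(\T))$, which satisfies \eqref{eq:n} in the sense of distributions. Nothing else is asked of its initial trace. We call a solution \emph{classical} if $n$, $G$, $b$ are smooth on $\T\times[0,T]$ and $n>0$. In this case
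\begin{equation}\label{eq:p}
\partial_tp=q(p)\,(\Delta p+F)+|\nabla p|^2-b\cdot\nabla p,\qquad F:=G-\diver b .
\end{equation}

\subsection{Strategy}
We never write an equation for $\Delta p$. Instead we measure, by an obstacle problem, how far $p$ is from satisfying $\Delta p\ge-\lambda$. To see the mechanism, consider the heat equation $\partial_tp=\Delta p+G$. Put $X=-\Delta p-\lambda$ and
\[
V=\max_{\phi\ge0}\int_\T\Big(X\phi-\frac12|\nabla\phi|^2\Big).
\]
The maximiser satisfies $-\Delta\phi=X\mathbf 1_E$ with $E=\{\phi>0\}$. In particular $\int_EX=0$, and
\[
\frac{\mathrm dV}{\mathrm dt}=\int_EX\,\partial_tp=-\int_EX^2+\int_EXG .
\]
This is an $L^2$-estimate localised at height $\lambda$, in which $G$ is not differentiated. Integration in $\lambda$ leads to $L^r$-estimates.

Obstacle problems were used in place of the Calder\'on-Zygmund decomposition by Ouyang, Spector and Stockdale \cite{OSS26} for Riesz transforms, and by Chen, Chewi, Lu and Zhang \cite{CCLZ26} for second derivatives in Gaussian space. Those arguments are linear and stationary. Here we follow the value of an obstacle problem along a nonlinear degenerate flow, and two further ingredients are needed. A potential of Hardy type, $|\nabla p|^2\phi^2/q$, makes the dissipation coercive near the free boundary. A small upper obstacle allows the term $|D^2p|^2$ of Bochner's formula to absorb the errors which this potential creates.

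\subsection{Plan of the paper}
Section \ref{sec:Lr} contains the main estimate and its proof. In Section \ref{sec:Linfty} we treat bounded data and give two counterexamples. Section \ref{sec:weight} is devoted to a weighted estimate which is uniform in the Hele-Shaw limit. Section \ref{sec:concl} records what remains open.

\section{$L^r$-type estimate}\label{sec:Lr}

Throughout the paper we use the constants
\[
a_0:=\gamma+\frac2N,\qquad A:=2-\frac2N,\qquad r_0:=2+\frac A{a_0}=2+\frac{2(N-1)}{N\gamma+2}.
\]

\begin{theorem}[Rough data, $L^r$-theory]\label{th:main}
Assume \eqref{eq:H}, and let $f\in L^r(Q_T)$ with $r_0<r<\infty$. For every weak solution of \eqref{eq:n}, the distribution $w$ in \eqref{eq:w} is a Radon measure on $Q_T$. Its negative part belongs to $L^r(Q_T)$, and
\begin{equation}\label{eq:main}
\big\|\wm\big\|_{L^r(Q_T)}\le C_r\big(\|G\|_{L^r(Q_T)}+\|\nabla b\|_{L^r(Q_T)}\big).
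\end{equation}
The constant depends only on $N,\gamma,\Gamma,r$, and $C_r=O(r)$ as $r\to\infty$.
\end{theorem}

In dimension one, $r_0=2$. If $\gamma\ge1$, then $r_0<4$ in every dimension. For the Power-law, $r=3$ is admissible exactly when $\gamma>2-4/N$, which is the threshold found in \cite{GPS19,BPS20}. For the DHV law, $r=3$ is admissible when $N\le3$, and all $r\ge4$ are admissible for every $N$.

\begin{remark}[Whole space]\label{rem:RN}
Let $n$ be a weak solution in $\R^N\times(0,T)$ supported in a fixed ball $B_\varrho$. Let $\bar b(t)$ be the mean of $b$ over $B_{2\varrho}$, and let $\chi$ be a standard cut-off between the two balls. Replace $G$ by $\chi G$ and $b$ by $\bar b+\chi(b-\bar b)$. Then $n$ solves the equation on any torus with $L>4\varrho$. By Poincar\'e's inequality, the right-hand side of \eqref{eq:main} increases at most by a factor depending on $N$. Thus \eqref{eq:main} holds in $\R^N$, with a constant independent of $\varrho$.
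\end{remark}

In Sections \ref{sec:obst}--\ref{sec:classical} the solution is classical. Integrals without a domain are over $\T$ at a fixed time, and $\|\cdot\|$ is the norm of $L^2(\T)$. The constants $c,C>0$ depend only on $N,\gamma,\Gamma$, unless a subscript indicates a further dependence.

\subsection{An obstacle problem}\label{sec:obst}
We set
\[
z:=-\Delta p,\qquad M:=D^2p+\frac zN\,\mathrm{Id},\qquad s:=\frac{p\,\theta'(p)}{\theta(p)},\qquad a:=q'(p)+\frac2N .
\]
Then $|D^2p|^2=|M|^2+z^2/N$ and $q'=(1+s)\theta$. By \eqref{eq:H}, $0\le s\le C$ and $a_0\le a\le C$. For a level $\lambda>0$, define
\[
\ell:=\frac1{\alpha_0t},\qquad y:=\theta z-\ell=-\theta w,\qquad
\nu:=\frac\lambda\theta,\qquad\Lambda:=\frac{\lambda+\ell}\theta,\qquad X:=z-\Lambda=\frac{y-\lambda}\theta .
\]
Our goal is to bound $y_+=\theta\wm$. Fix $K:=3+(\Gamma+2)^2/(2\gamma)$, let $\eta\in(0,1]$ be a small parameter, and put
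\begin{gather*}
J(t,\phi):=\int\Big(\nabla p\cdot\nabla\phi-\Lambda\phi-\frac p2|\nabla\phi|^2-\frac K2\frac{|\nabla p|^2}{q}\,\phi^2\Big),\\
V_\lambda(t):=\max\big\{J(t,\phi):\ \phi\in H^1(\T),\ 0\le\phi\le m(t)\big\},\qquad
m:=\frac{\eta\lambda}{\lambda+\ell}=\frac{\eta\nu}\Lambda .
\end{gather*}
Since $p$ is bounded away from zero, the maximum is attained. Clearly $V_\lambda\ge0$. Moreover $V_\lambda(t)=0$ for small $t$, because $X\le0$ then.

From now on $\phi$ is a maximiser, and
\[
Y:=\nabla p\cdot\nabla\phi,\qquad W:=|\nabla p||\nabla\phi|,\qquad Z:=\frac{|\nabla p|^2}p\,\phi .
\]
We recall the classical Lewy-Stampacchia argument for its regularity. Given a smooth $\zeta\ge0$, the perturbation of $\phi$ in the direction $-\zeta\min(\phi/\kappa,1)$ is admissible. Dropping a non-negative term in the first variation and letting $\kappa\to0$, we get $-\diver(p\nabla\phi)\le|X-KZ/\theta|$. The same argument at the upper obstacle bounds $\diver(p\nabla\phi)$ from above. Hence $\phi\in W^{2,k}(\T)$ for all $k<\infty$, which justifies the integrations by parts below.

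We may now define
\[
S:=-p\Delta\phi,\qquad
R:=-\diver(p\nabla\phi)+\frac K\theta Z=S-Y+\frac K\theta Z,\qquad
B:=\frac{p|\nabla\phi|^2}\phi\,\mathbf 1_{\{\phi>0\}},
\]
and the sets $U:=\{0<\phi<m\}$, $\Sigma:=\{\phi=m\}$, $E:=U\cup\Sigma$. The derivative of $J$ with respect to $\phi$ is $X-R$. Therefore, almost everywhere,
\begin{equation}\label{eq:EL}
X=R\ \text{ in }U,\qquad X\ge R\ge0\ \text{ in }\Sigma,\qquad X\le R=0\ \text{ outside }E .
\end{equation}
Both $\nabla\phi$ and $D^2\phi$ vanish almost everywhere outside $U$. It follows that
\begin{equation}\label{eq:EL2}
SX=SR,\qquad (X-R)\nabla\phi=0,\qquad\phi\,(X-R)\ge0 .
\end{equation}
All error terms will be measured by
\[
\D:=\int\big(S^2+W^2+Z^2\big)+\int\phi\,\big(|M|^2+X^2+\nu\Lambda\big).
\]

\begin{lemma}\label{lem:aux}
There holds
\begin{align}
\|\phi\Lambda\|+\|\phi z\|+\|\phi D^2p\|&\le C\sqrt{\eta\D},\label{eq:small}\\
\|Y\|+\|R\|+\|B\|&\le C\sqrt\D .\label{eq:big}
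\end{align}
\end{lemma}

\begin{proof}
The upper obstacle gives $\phi\le\eta$ and $\phi\Lambda\le\eta\nu$. Thus
\[
\phi^2\big(|M|^2+X^2+\Lambda^2\big)\le\eta\,\phi\big(|M|^2+X^2+\nu\Lambda\big),
\]
and \eqref{eq:small} follows from $z=X+\Lambda$. The bounds on $Y$ and $R$ are immediate.

For $B$ we use a weighted form of the square-root inequality of Lions and Villani \cite{LV95}. First,
\[
\|pD^2\phi\|^2-\|S\|^2=-2\int p\,\nabla p\cdot\big(D^2\phi\,\nabla\phi-\Delta\phi\,\nabla\phi\big)\le2\|W\|\big(\|pD^2\phi\|+\|S\|\big),
\]
so that $\|pD^2\phi\|\le\|S\|+2\|W\|$. Next, with $B_\kappa=p|\nabla\phi|^2/(\phi+\kappa)$,
\[
\int B_\kappa^2=\int\frac{\diver\big(p^2|\nabla\phi|^2\nabla\phi\big)}{\phi+\kappa}\le\int B_\kappa\big(2W+|S|+2p|D^2\phi|\big).
\]
Hence $\|B_\kappa\|\le C\sqrt\D$, and we let $\kappa\to0$.
\end{proof}

\subsection{The estimate at a fixed level}
The next proposition is the core of the proof. The maximiser does not appear in its statement.

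\begin{proposition}\label{prop:level}
There are positive constants $c_0,C_1,\eta_0$, depending only on $N,\gamma,\Gamma$ and with $C_1\sqrt{\eta_0}\le\gamma/2$, such that the following holds for $0<\eta\le\eta_0$. Set $\sigma:=C_1\sqrt\eta$. Where $y>\lambda$, define
\begin{equation}\label{eq:N}
\rho:=\frac{\lambda(y+\ell)}{\lambda+\ell},\qquad
g:=a_0\lambda-A(y-\lambda)-\sigma y,\qquad
\Nl:=\min\big\{c_0(y-\lambda)^2,\ \eta\rho g\big\},
\end{equation}
and let $\Nl:=0$ elsewhere. Then $V_\lambda$ is Lipschitz continuous and, for almost every $t$,
\begin{equation}\label{eq:level}
V_\lambda'+\int\frac{\Nl}{\theta^2}\ \le\ C_\eta\int_{\{y+C_\eta f\ge\lambda\}}f^2 .
\end{equation}
\end{proposition}

\begin{proof}
We write $I\simeq I'$ when $|I-I'|\le C\sqrt\eta\,\D$. By Lemma \ref{lem:aux}, the integral of a function from \eqref{eq:small} against a function of norm at most $C\sqrt\D$ is $\simeq0$.

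\smallskip\noindent\emph{Step 1. The derivative of $V_\lambda$.}
We have $V_\lambda(t)=\max_{0\le\psi\le1}J(t,m(t)\psi)$. The maximisers are bounded in $H^1$, locally uniformly for $t\in(0,T]$, and $V_\lambda$ vanishes near $t=0$. Hence $V_\lambda$ is Lipschitz continuous. At a time $t$ of differentiability, the smooth function $t'\mapsto J(t',m(t')\phi/m(t))$ touches $V_\lambda$ from below. Therefore
\begin{equation}\label{eq:env}
V_\lambda'=\int\Xi\,\frac{\partial_tp}p-\ell'\int\frac\phi\theta+\frac{m'}m\int\phi\,(X-R),
\end{equation}
where $\Xi/p$ is the derivative of $J$ with respect to $p$. Using $p\,\partial_p\Lambda=-s\Lambda$, we compute
\[
\Xi=-p\Delta\phi+s\Lambda\phi-\frac p2|\nabla\phi|^2+\frac{K}2\frac{pq'}{q^2}|\nabla p|^2\phi^2+Kp\,\diver\Big(\frac{\phi^2\nabla p}q\Big),
\]
that is,
\begin{equation}\label{eq:Xi}
\Xi=S+s\Lambda\phi+\phi\,\E,\qquad
\E:=-\frac B2+\frac K\theta\Big(2Y-\phi z-\frac{1+s}2Z\Big).
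\end{equation}
Lemma \ref{lem:aux} gives $\|\E\|+\|\Xi\|\le C\sqrt\D$.

Since $\ell'=-\alpha_0\ell^2$, $\alpha_0\le a/\theta$ and $\ell/\theta=\Lambda-\nu$, we have, at every point,
\[
-\frac{\ell'}\theta\le a(\Lambda-\nu)^2,\qquad
\frac{m'}m=\frac{\alpha_0\ell^2}{\lambda+\ell}\le a(\Lambda-\nu).
\]
We insert these bounds and Eq. \eqref{eq:p} into \eqref{eq:env}, recalling that $\phi(X-R)\ge0$. This yields
\[
V_\lambda'\le
\underbrace{\int a\phi(\Lambda-\nu)(z-\nu-R)}_{I_0}
\ \underbrace{-\int\theta z\,\Xi}_{I_1}
+\underbrace{\int\frac{|\nabla p|^2}p\,\Xi}_{I_2}
+\underbrace{\int\Big(\theta F-\frac{b\cdot\nabla p}p\Big)\Xi}_{I_3}.
\]

\smallskip\noindent\emph{Step 2. The terms $I_0$, $I_1$ and $I_2$.}
As $0\le\Lambda-\nu\le\Lambda$, the part of $I_0$ containing $R$ is an error term, and
\[
I_0\simeq\int a\phi\,(\Lambda-\nu)(z-\nu).
\]
In $I_1$ we have $\int\theta\phi z\,\E\simeq0$. We split $\theta zS=\theta XS+(\lambda+\ell)S$, and use \eqref{eq:EL2} and $\int S=\int\phi z$. Since $\lambda+\ell=\theta\Lambda$ and $(1+s)\theta=q'$, we get
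\[
I_1\simeq-\int\theta SR-\int q'\Lambda\,\phi z .
\]
For $I_2$ we use Bochner's formula and $\nabla z=\nabla X-s\Lambda\nabla p/p$. They give
\begin{align*}
\int\frac{|\nabla p|^2}p\,S=-\int\phi\,\Delta|\nabla p|^2
&=-2\int\phi|D^2p|^2+2\int\phi\,\nabla p\cdot\nabla z\\
&=-2\int\phi|D^2p|^2-2\int XY+2\int\phi zX-2\int s\Lambda Z .
\end{align*}
Here $XY=RY$ by \eqref{eq:EL2}. The rest of $I_2$ equals $\int s\Lambda Z+\int Z\E$, where $ZB=W^2$ and $\int\theta^{-1}\phi zZ\simeq0$. Thus
\[
I_2\simeq-2\int\phi\big(|D^2p|^2-zX\big)-\int s\Lambda Z-\int\Big(2RY+\frac{W^2}2-\frac{2K}\theta YZ+\frac{K(1+s)}{2\theta}Z^2\Big).
\]
Adding the three terms and dropping $-\int s\Lambda Z\le0$, we obtain
\begin{equation}\label{eq:sum}
I_0+I_1+I_2\le-\int\mathcal Q-\int\phi\,\Psi+C\sqrt\eta\,\D,
\end{equation}
where
\begin{align*}
\mathcal Q&:=\theta SR+2RY+\frac{W^2}2-\frac{2K}\theta YZ+\frac{K(1+s)}{2\theta}Z^2,\\
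\Psi&:=2|D^2p|^2-2zX+q'\Lambda z-a(\Lambda-\nu)(z-\nu).
\end{align*}

\smallskip\noindent\emph{Step 3. Coercivity.}
When we substitute $R=S-Y+KZ/\theta$, the products $YZ$ cancel:
\[
\mathcal Q=\theta S^2-(\theta-2)SY-2Y^2+\frac{W^2}2+KSZ+\frac{K(1+s)}{2\theta}Z^2 .
\]
An integration by parts and \eqref{eq:small} show that
\[
\int SZ=-\int\phi|\nabla p|^2\Delta\phi=\int W^2+2\int\phi\,D^2p\,\nabla p\cdot\nabla\phi\ \simeq\ \int W^2 .
\]
Moreover $|Y|\le W$ and $|(\theta-2)SY|\le\frac\gamma2S^2+\frac{(\Gamma+2)^2}{2\gamma}W^2$. By the choice of $K$,
\begin{equation}\label{eq:Q}
\int\mathcal Q\ge c\int\big(S^2+W^2+Z^2\big)-C\sqrt\eta\,\D .
\end{equation}
In $\Psi$ we write $|D^2p|^2=|M|^2+z(\Lambda+X)/N$ and find
\begin{equation}\label{eq:Psi}
\Psi=2|M|^2+z(a\nu-AX)+a\nu(\Lambda-\nu)\ \ge\ 2|M|^2+z(a\nu-AX).
\end{equation}

\smallskip\noindent\emph{Step 4. The source and the drift.}
Since $\Xi=0$ almost everywhere outside $E$, we have $|\int\theta F\,\Xi|\le C\sqrt\D\,\|f\|_{L^2(E)}$.

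For the drift, let $j(p,\phi,\nabla p,\nabla\phi)$ be the integrand of $J$. It does not depend explicitly on $x$. By \eqref{eq:EL2}, the derivative of $J$ with respect to $\phi$ in the direction $b\cdot\nabla\phi$ vanishes. Hence $\int\Xi\,b\cdot\nabla p/p$ is the derivative of $J$ with respect to $(p,\phi)$ in the direction $(b\cdot\nabla p,\,b\cdot\nabla\phi)$. By the chain rule and $\int b\cdot\nabla j=-\int j\diver b$,
\[
\int\frac{b\cdot\nabla p}p\,\Xi=\sum_{i,k}\int\partial_ib_k\Big[\partial_kp\Big(\partial_i\phi-\frac{K\phi^2}q\partial_ip\Big)+\partial_k\phi\,\big(\partial_ip-p\,\partial_i\phi\big)-\delta_{ik}\,j\Big].
\]
The bracket is bounded by $C(W+\phi\Lambda+\phi B+\phi Z)$, which vanishes almost everywhere outside $E$. By Lemma \ref{lem:aux} and Young's inequality,
\begin{equation}\label{eq:I3}
|I_3|\le C\sqrt\D\,\|f\|_{L^2(E)}\le C\sqrt\eta\,\D+\eta^{-1/2}\int_Ef^2 .
\end{equation}

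\smallskip\noindent\emph{Step 5. Conclusion.}
The error terms in \eqref{eq:sum}--\eqref{eq:I3} add up to at most $C_1\sqrt\eta\,\D=\sigma\D$, which defines $C_1$. For small $\eta$, the terms $S^2$, $W^2$, $Z^2$ and $\phi|M|^2$ in $\sigma\D$ are absorbed by \eqref{eq:Q} and \eqref{eq:Psi}. As $R^2\le C(S^2+W^2+Z^2)$, there is $c_0>0$, independent of $\eta$, such that
\begin{equation}\label{eq:almost}
V_\lambda'+\int_E\big(2c_0R^2+\phi\,\Psi_\sigma\big)\le\eta^{-1/2}\int_Ef^2,\qquad
\Psi_\sigma:=z(a\nu-AX)-\sigma\big(X^2+\nu\Lambda\big).
\end{equation}
We decrease $\eta_0$ so that $\sigma\le\gamma/2$, and bound the integrand separately in $U$ and in $\Sigma$.

In $U$ we have $R=X$. Since $z=\Lambda+X$ and $\nu\le\Lambda$,
\[
\Psi_\sigma\ge\frac\gamma2\nu\Lambda-C\Lambda|X|-CX^2\ge-C\,\frac\Lambda\nu\,X^2 .
\]
Thus $\phi\Psi_\sigma\ge-C\eta X^2$. For small $\eta_0$, the integrand is at least $c_0X^2=c_0(y-\lambda)^2/\theta^2$.

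In $\Sigma$ we have $X\ge0$, so that $z>0$ and $X^2+\nu\Lambda\le z(X+\nu)$. Therefore
\[
\phi\,\Psi_\sigma\ge mz\big(a_0\nu-AX-\sigma(X+\nu)\big).
\]
The right-hand side equals $\eta\rho g/\theta^2$ if $y>\lambda$, and it is non-negative if $y=\lambda$.

Up to null sets, \eqref{eq:EL} gives $\{y>\lambda\}\subset E$ and $E\cap\{y<\lambda\}\subset U$. Hence \eqref{eq:almost} implies
\[
V_\lambda'+\int\frac\Nl{\theta^2}+\frac{c_0}{\Gamma^2}\int_E(\lambda-y)_+^2\le\eta^{-1/2}\int_Ef^2 .
\]
Choose $C_\eta\ge\eta^{-1/2}$ with $c_0C_\eta^2\ge\Gamma^2\eta^{-1/2}$. On $E\cap\{y+C_\eta f<\lambda\}$, the last term on the left dominates the right-hand side. This proves \eqref{eq:level}.
\end{proof}

\subsection{$L^r$-estimates for classical solutions}\label{sec:classical}
We integrate \eqref{eq:level} in time, using $V_\lambda(0+)=0\le V_\lambda(T)$. Then we multiply by $(r-2)\lambda^{r-3}$ and integrate over $\lambda>0$. Fubini's theorem applies because $y_+$ is bounded and $|\Nl|\le Cy_+^2\mathbf 1_{\{\lambda<y\}}$. We obtain
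\begin{equation}\label{eq:integrated}
\iint_{\{y>0\}}\frac{y^{r-2}}{\theta^2}\Big(\int_0^y\Nl\dd\pi(\lambda)\Big)\dd x\dd t
\le C_\eta\iint_{Q_T}f^2\,(y_++C_\eta f)^{r-2},
\end{equation}
where $\mathrm d\pi=(r-2)y^{2-r}\lambda^{r-3}\dd\lambda$ is a probability measure on $(0,y)$. The function $\Nl$ may be negative for $\lambda\ll y$. We show that its average is positive when $r>r_0$.

Fix a point where $y>0$. The functions $\rho$ and $g$ in \eqref{eq:N} are non-decreasing in $\lambda$, and $\lambda\le\rho\le y$. Moreover,
\[
\int_0^y\lambda\dd\pi=\frac{r-2}{r-1}\,y,\qquad
\int_0^yg\dd\pi=(\beta-\sigma)\,y,\qquad
\beta:=\frac{a_0(r-2)-A}{r-1}>0 .
\]
For $\sigma<\beta$, Chebyshev's inequality for monotone functions gives
\[
\int_0^y\rho g\dd\pi\ge\int_0^y\rho\dd\pi\int_0^yg\dd\pi\ge\frac{r-2}{r-1}(\beta-\sigma)\,y^2 .
\]
Since $\rho g\le a_0y^2$, the function $\Nl$ differs from $\eta\rho g$ only if $c_0(y-\lambda)^2<\eta a_0y^2$. This is a set of $\pi$-measure at most $C_r\sqrt\eta$, and the difference is at most $\eta a_0y^2$. Consequently,
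\[
\int_0^y\Nl\dd\pi\ge\eta\,y^2\Big(\frac{r-2}{r-1}\beta-C_r\sqrt\eta\Big).
\]
We fix $\eta$ so small that the bracket is positive. With norms in $L^r(Q_T)$, Eq. \eqref{eq:integrated} and H\"older's inequality yield
\begin{equation}\label{eq:holder}
c_r\|y_+\|_{L^r}^r\le C_\eta\|f\|_{L^r}^2\big(\|y_+\|_{L^r}+C_\eta\|f\|_{L^r}\big)^{r-2}.
\end{equation}
Hence $\|y_+\|_{L^r}\le C_r\|f\|_{L^r}$, and \eqref{eq:main} follows from $\gamma\wm\le y_+$.

To obtain the growth of the constant, we take $\eta=\eta_0$ instead. Since $g\ge\gamma y/2$ at $\lambda=y$, and $\rho\ge\lambda$, there is $\tau=\tau(N,\gamma,\Gamma)\in(0,1)$ such that $\Nl=c_0(y-\lambda)^2$ for $(1-\tau)y\le\lambda<y$. Thus, for all $r$ larger than some $r_1(N,\gamma,\Gamma)$,
\[
\int_0^y\Nl\dd\pi\ge\Big(\frac{2c_0}{r(r-1)}-C(1-\tau)^{r-2}\Big)y^2\ge\frac{c_0}{r^2}\,y^2 .
\]
So \eqref{eq:holder} holds with $c_r=c/r^2$ and $C_\eta=C$. Either $\|y_+\|_{L^r}\le r\|f\|_{L^r}$, or the last factor in \eqref{eq:holder} is at most $e^C\|y_+\|_{L^r}^{r-2}$. In both cases $\|y_+\|_{L^r}\le Cr\|f\|_{L^r}$. This proves Theorem \ref{th:main} for classical solutions.

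\begin{remark}[Estimate up to $t=0$]
The same proof works with $\ell\equiv0$. Then $V_\lambda(0)\le\int X_+(\cdot,0)$, and classical solutions satisfy
\[
\iint_{Q_T}|\Delta p|_-^r\le C_r\int_\T|\Delta p(0)|_-^{r-1}+C_r\iint_{Q_T}f^r,\qquad r>r_0 .
\]
For $r=3$ this has the form of the space-time estimates in \cite{GPS19,DP21,BPS20}.
\end{remark}

\subsection{$L^r$-estimates for weak solutions}
We do not assume that \eqref{eq:n} has a unique solution. To reach a given weak solution, we add to the regularised equation a relaxation term that pulls towards it. This changes the size of the growth rate only by a bounded factor.

\begin{lemma}\label{lem:approx}
Let $f\in L^r(Q_T)$, $2\le r<\infty$, and let $n$ be a weak solution. There are uniformly bounded classical solutions $n^k$, with data $G^k$ and $b^k$, such that $n^k\to n$ almost everywhere, $\|\nabla b^k\|_{L^r}\le\|\nabla b\|_{L^r}$, and
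\[
|G^k|\le5\big(|G|+|\diver b|\big)+e^k,\qquad e^k\to0\ \text{ in }L^r(Q_T).
\]
If $b=0$, then $b^k=0$.
\end{lemma}

\begin{proof}
Let $0\le n\le n_M$. Since $\partial_tn\in L^2(0,T;H^{-1})$, there is an initial trace $n^0$ with $0\le n^0\le n_M$. Set $\omega:=2(|G|+|\diver b|)$. For $\delta\in(0,1)$, consider
\begin{equation}\label{eq:u}
\partial_tu-\Delta\Phi(u)+\diver(ub)=uG+\omega\,(n+\delta-u),\qquad u(0)=n^0+\delta .
\end{equation}

\smallskip\noindent\emph{Step 1. Construction of a solution.}
Extend $G,b,\omega,n$ by zero in time and mollify them in $(x,t)$ with the same non-negative kernels. Mollify $n^0$ in $x$. We denote the results by an index $j$. Since $|G_j-\diver b_j|\le\omega_j/2$, the constants $\delta/2$ and $2(n_M+\delta)$ are a sub-solution and a super-solution of the mollified problem. Between these values the equation is uniformly parabolic. It therefore has a smooth solution with $\delta/2\le u_j\le2(n_M+\delta)$, \emph{cf.} \cite[Chapter V]{LSU68}. This is a classical solution of \eqref{eq:n}, with drift $b_j$ and growth rate
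\[
\widetilde G_j=G_j+\omega_j\Big(\frac{n_j+\delta}{u_j}-1\Big).
\]
For fixed $\delta$, testing with $u_j$ bounds $u_j$ in $L^2(0,T;H^1)$, and hence $\partial_tu_j$ in $L^2(0,T;H^{-1})$. By the Aubin-Lions lemma, a subsequence converges almost everywhere to a solution $u\in L^2(0,T;H^1)$ of \eqref{eq:u} with the same pointwise bounds. Along it, $\widetilde G_j$ converges in $L^r$ to $\widetilde G=G+\omega((n+\delta)/u-1)$.

\smallskip\noindent\emph{Step 2. We have $u\ge n$.}
Let $v=n-u$. The function $\max(n,\delta/2)$ is a Lipschitz function of $\Phi(n)$, so $v_+=(\max(n,\delta/2)-u)_+$ belongs to $L^2(0,T;H^1)$. We test the equation for $v$ with $H_\kappa(v)=\min(v_+/\kappa,1)$. Let $\widehat H_\kappa$ be the primitive of $H_\kappa$ vanishing at $0$. As $v(0)=-\delta$,
\[
\int_0^t\langle\partial_tv,H_\kappa(v)\rangle=\int\widehat H_\kappa(v(t)).
\]
This is the chain rule for a convex lower semi-continuous functional along an $H^1$ curve with a square integrable subgradient \cite[Lemme 3.3]{Bre73}. We apply it in $H^{-1}(\T)$ to $\int\widehat H_\kappa$, restricted to a large ball of $L^\infty$.

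The zeroth order terms contribute $H_\kappa(v)\big(Gv-\omega(v+\delta)\big)\le0$. On $\{0<v<\kappa\}$ we write
\[
\nabla\big(\Phi(n)-\Phi(u)\big)=\Phi'(n)\nabla v_++\big(\Phi'(n)-\Phi'(u)\big)\nabla u,
\]
where $|\Phi'(n)-\Phi'(u)|\le C_\delta\kappa$. Therefore
\[
\int\widehat H_\kappa(v(t))\le C_\delta\iint_{\{0<v<\kappa\}}|\nabla v_+|\big(|\nabla u|+|b|\big).
\]
The right-hand side tends to zero with $\kappa$, so $v_+=0$.

\smallskip\noindent\emph{Step 3. The limit $\delta\to0$.}
From $u\ge\max(n,\delta/2)$ we get $(n+\delta)/u\le3$. Hence $|\widetilde G|\le|G|+2\omega\le5(|G|+|\diver b|)$. Integrating the two equations in space, we find
\[
\frac{\mathrm d}{\mathrm dt}\int(u-n)=\int(G-\omega)(u-n)+\delta\int\omega\le\delta\int\omega .
\]
Thus $u\to n$ in $L^1(Q_T)$ as $\delta\to0$. A diagonal sequence has the stated properties.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
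Let $w^k$ correspond to the solutions of Lemma \ref{lem:approx}. Then $w^k\to w$ in the sense of distributions. By Section \ref{sec:classical}, a subsequence of $|w^k|_-$ converges weakly in $L^r(Q_T)$ to a function $\zeta\ge0$ with $\|\zeta\|_{L^r}\le C\,C_r\|f\|_{L^r}$. The distribution $w+\zeta$ is non-negative. Hence $w$ is a Radon measure and $\wm\le\zeta$.
\end{proof}

\section{$L^\infty$-type estimate}\label{sec:Linfty}

\subsection{Bounded growth rates and Lipschitz drifts}
For bounded data, the pointwise AB-estimate is replaced by exponential integrability.

\begin{theorem}[Lower bound on $\Delta p$, bounded data]\label{th:exp}
Assume \eqref{eq:H} and $|G|+|\nabla b|\le\bar f$ for a constant $\bar f>0$. There is $c=c(N,\gamma,\Gamma)>0$ such that every weak solution satisfies
\[
\iint_{Q_T}\exp\Big(\frac{c\,\wm}{\bar f}\Big)\dd x\dd t\le2\,|Q_T| .
\]
\end{theorem}

\begin{proof}
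Theorem \ref{th:main}, together with H\"older's inequality for small $k$, gives $\iint\wm^k\le(Ck\bar f)^k|Q_T|$ for every integer $k\ge1$. Since $k^k\le e^kk!$, the result follows by summing the exponential series with $c=1/(2eC)$.
\end{proof}

The theorem applies to the total density of \eqref{eq:system}, for any number of species and any bounded rates $F_{ij}$. These may depend measurably on the position, the time, the pressure or nutrients, and they need not agree at $p=0$. There is no restriction on $\gamma$ or $N$. Similarly, consider a bounded weak solution of a Keller-Segel model, where $b=\nabla(1-\Delta)^{-1}n$. Elliptic regularity gives $\nabla b\in L^r$ for all $r<\infty$. For bounded $G$, Theorem \ref{th:main} then shows that $\wm\in L^r$ for all $r<\infty$.

\subsection{Limitations}
The exponential scale cannot be improved, and some lower bound on $r$ is necessary.

\begin{proposition}[Counterexamples]\label{prop:counter}
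Let $p=n^\gamma$ and $b=0$.
\begin{enumerate}
\item There is a weak solution with $G\in L^\infty(Q_T)$ for which $\exp(c\wm)\notin L^1(Q_T)$ when $c$ is large. In particular, \eqref{eq:main} fails for $r=\infty$, and $C_r=O(r)$ cannot be replaced by $C_r=o(r)$.
\item Estimate \eqref{eq:main} fails for $1\le r\le1+\frac N{N\gamma+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We adapt the usual counterexample for the heat equation. Let $\tau=t-T/2$ and $d=(|x|^4+\tau^2)^{1/4}$. Let $\chi$ be a smooth cut-off equal to $1$ near $d=0$, and set
\[
v=\chi\,\big(|x|^2+2N\gamma\tau\big)\log d,\qquad p=1+\delta v,
\]
with $\delta>0$ so small that $p\ge1/2$. The polynomial factor is annihilated by $\partial_t-\gamma\Delta$, so $\partial_tv-\gamma\Delta v$ is bounded. The functions $\nabla v$ and $v\,\partial_tv$ are bounded as well. Hence $n=p^{1/\gamma}$ is a weak solution with the bounded growth rate
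\[
G=\frac\delta\gamma\big(\partial_tv-\gamma\Delta v\big)-\frac{\delta^2}{\gamma p}\big(v\,\partial_tv+|\nabla v|^2\big).
\]
On the other hand, $\Delta p=2N\delta\log d+O(1)$ near $d=0$. Thus $\exp(c\wm)$ is not integrable if $2N\delta c\ge N+2$.

(2) We use the source to produce a Barenblatt profile of very small age. Let $T=1$. The pressure $p=\frac{z(t)}{2N}(\varrho(t)^2-|x|^2)_+$ defines a weak solution with $G=h(t)\mathbf 1_{\{p>0\}}$, provided that
\[
\varrho'=\frac{z\varrho}N,\qquad z'=z\,(\gamma h-a_0z).
\]
The volume $\mathcal V$ of its support then satisfies $\mathcal V'=z\mathcal V$. Given a large $\Theta$, take $z=\Theta$ and $h=a_0\Theta/\gamma$ for $t\le1/2$, and $h=0$ afterwards. Choose $\mathcal V_0=\mathcal V(1/2)$ so small that the support fits in the torus up to $t=1$. Then
\[
\|G\|_{L^r}^r\le C\,\Theta^{r-1}\mathcal V_0 .
\]
For $t>1/2$, put $\xi=1+a_0\Theta(t-1/2)$. We have $z=\Theta/\xi$ and $\mathcal V=\mathcal V_0\,\xi^{1/a_0}$. As long as $\xi\le a_0\Theta/4$, there holds $\wm\ge z/2$ in the support. Therefore
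\[
\big\|\wm\big\|_{L^r}^r\ge c\,\Theta^{r-1}\mathcal V_0\int_1^{a_0\Theta/4}\xi^{1/a_0-r}\dd\xi .
\]
If $r\le1+1/a_0$, the integral diverges as $\Theta\to\infty$.
\end{proof}

\section{$L^r$-type estimate with a weight}\label{sec:weight}

The constant in Theorem \ref{th:main} depends on the pressure law. For the Hele-Shaw limit one needs bounds independent of $\gamma$. With the weight $p$, the simplest obstacle problem provides them. In this section $p=n^\gamma$ and $b=0$, so that $w=\Delta p+1/(a_0t)$.

\begin{theorem}[Power-law, uniform estimate]\label{th:weight}
Let $\gamma\ge1$, $N\ge1$, and $G\in L^r(Q_T)$ with $2\le r<\infty$. For every weak solution, $\nabla p\in L^2_{\rm loc}(Q_T)$, and there is a measurable function $\zeta\ge0$ such that
\[
p\,\Delta p\ge-p\Big(\frac N{(N\gamma+2)\,t}+\zeta\Big),\qquad
\iint_{Q_T}p\,\zeta^r\le(20r)^r\iint_{Q_T}p\,|G|^r .
\]
Here $p\Delta p$ stands for the distribution $\frac12\Delta(p^2)-|\nabla p|^2$.
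\end{theorem}

The case $r=2$ is a variant of the known energy estimate for $\iint p|D^2p|^2$, \emph{cf.} \cite{DP21,Jac22}. The proof localises that estimate at each level $\lambda$.

\begin{proof}
\emph{Step 1. The obstacle problem.}
Consider first a classical solution. For $\lambda>0$ we now set
\[
\Lambda:=\lambda+\frac1{a_0t},\qquad X:=-\Delta p-\Lambda=-w-\lambda,\qquad
V_\lambda(t):=\max_{\phi\ge0}\int\Big(X\phi-\frac12|\nabla\phi|^2\Big).
\]
Since $\int X\phi=\int\nabla p\cdot\nabla\phi-\Lambda\int\phi$ and $\Lambda>0$, there is a unique maximiser $\phi=\phi_\lambda$. As in Section \ref{sec:obst}, it belongs to every $W^{2,k}$. With $E=\{\phi>0\}$, it satisfies $-\Delta\phi=X\mathbf 1_E\ge X$. By uniqueness and the $W^{2,k}$ bounds, $\phi$ is continuous in $(\lambda,x,t)$.

The function $u:=p-\phi$ satisfies $\Delta u=-\Lambda<0$ in $E$. Its minimum is therefore attained outside $E$, which gives $\phi\le p$. Similarly, for $\lambda'>\lambda$, the difference $\phi_{\lambda'}-\phi_\lambda$ is strictly sub-harmonic where it is positive. Hence $\phi_{\lambda'}\le\phi_\lambda$. Finally,
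\begin{equation}\label{eq:signs}
\int\phi X=\int|\nabla\phi|^2\ge0,\qquad\int_EpX=-\int\phi\,\Delta p=\int\phi\,(X+\Lambda)\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 2. The estimate at a fixed level.}
As in \eqref{eq:env}, we have $V_\lambda'=\int_EX\partial_tp+(a_0t^2)^{-1}\int\phi$. By \eqref{eq:p} and \eqref{eq:signs},
\begin{equation}\label{eq:Vw}
V_\lambda'\le\gamma\int_EpX(G-X)-\gamma\Lambda\int\phi\,(X+\Lambda)+a_0\Lambda^2\int\phi-\int\Delta\phi\,|\nabla p|^2 .
\end{equation}
To treat the last term we use the integrated Bochner formula
\begin{multline*}
\int\big(\Delta\phi\,\nabla v_1\cdot\nabla v_2+\Delta v_1\nabla v_2\cdot\nabla\phi+\Delta v_2\nabla v_1\cdot\nabla\phi\big)\\
=2\int\phi\,\big(D^2v_1:D^2v_2-\Delta v_1\Delta v_2\big),
\end{multline*}
which holds in $W^{2,3}$ by density. The choices $(v_1,v_2)=(u,u)$, $(u,\phi)$ and $(\phi,\phi)$ give
\begin{align*}
\int\Delta\phi\,|\nabla u|^2&=2\int\phi\,|D^2u|^2,\\
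2\int\Delta\phi\,\nabla u\cdot\nabla\phi&=2\int\phi\,D^2u:D^2\phi-\Lambda\int\phi X,\\
\int\Delta\phi\,|\nabla\phi|^2&=\frac23\int\phi\,\big(|D^2\phi|^2-X^2\big).
\end{align*}
In $E$ we have
\[
2|D^2u|^2+2D^2u:D^2\phi+\frac23|D^2\phi|^2\ge2\Big|D^2u+\frac12D^2\phi\Big|^2\ge\frac2N\Big(\Lambda+\frac X2\Big)^2\ge\frac2N\Lambda(\Lambda+X).
\]
We add the three identities and insert the result into \eqref{eq:Vw}. This yields
\[
V_\lambda'\le\gamma\int_EpX(G-X)+\frac23\int\phi X^2-(a_0-1)\Lambda\int\phi X
\le\gamma\int_Ep\Big(XG-\frac13X^2\Big),
\]
where we used $\gamma\ge1$, $\phi\le p$ and \eqref{eq:signs}.

Let $\mathrm d\mu=p\dd x\dd t$ and $E_\lambda=\{(x,t)\in Q_T:\phi_\lambda>0\}$. We integrate in time and apply the Cauchy-Schwarz inequality. Together with \eqref{eq:signs}, this gives
\begin{equation}\label{eq:twolevel}
\int_{Q_T}\big(\wm-\lambda\big)_+^2\dd\mu\le9\int_{E_\lambda}G^2\dd\mu,\qquad
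\lambda\,\mu(E_\lambda)\le\int_{E_\lambda}\wm\dd\mu .
\end{equation}

\smallskip\noindent\emph{Step 3. Integration over the levels.}
Let $\|\cdot\|_r$ be the norm of $L^r(\mu)$. Set $w^*(x,t):=\sup\{\lambda:(x,t)\in E_\lambda\}$, with $\sup\emptyset=0$. This function is bounded, and $\{w^*>\lambda\}\subset E_\lambda\subset\{w^*\ge\lambda\}$. As in the proof of Doob's maximal inequality, we integrate the second bound in \eqref{eq:twolevel} against $\lambda^{r-2}$ and obtain $\|w^*\|_r\le\frac r{r-1}\|\wm\|_r$. For $r>2$, we integrate the first bound against $(r-2)\lambda^{r-3}$ and find
\[
\frac2{r(r-1)}\big\|\wm\big\|_r^r\le9\|G\|_r^2\,\|w^*\|_r^{r-2}\le9e\,\|G\|_r^2\,\big\|\wm\big\|_r^{r-2}.
\]
Hence $\|\wm\|_r\le4r\|G\|_r$. For $r=2$ this follows by letting $\lambda\to0$ in \eqref{eq:twolevel}.

\smallskip\noindent\emph{Step 4. Weak solutions.}
Let $p_k$ and $w_k$ correspond to the solutions of Lemma \ref{lem:approx}. By Step 3, a subsequence of $p_k^{1/r}|w_k|_-$ converges weakly in $L^r(Q_T)$ to some $\tilde\zeta\ge0$ with $\iint\tilde\zeta^r\le(20r)^r\iint p|G|^r$. Moreover,
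\[
|\nabla p_k|^2\le\frac12\Delta(p_k^2)+\frac{p_k}{a_0t}+p_k|w_k|_- .
\]
Integration bounds $\nabla p_k$ in $L^2_{\rm loc}(Q_T)$. By weak lower semi-continuity, the inequality passes to the limit in the sense of distributions, and its last term converges to $p^{1-1/r}\tilde\zeta$. The statement follows with $\zeta=p^{-1/r}\tilde\zeta\,\mathbf 1_{\{p>0\}}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The Aronson-B\'enilan inequality, with its sharp constant, is stable under sources and drifts that are controlled only through $\|G\|_{L^r}$ and $\|\nabla b\|_{L^r}$. The estimate holds across the free boundary, for every bounded weak solution, and for both the Power-law and the DHV law. In coupled models, a lower bound on $\Delta p$ in Lebesgue spaces therefore needs no equation for the growth rate.

Two questions remain open. The first concerns the smallest exponent. For the Power-law, the estimate holds for $r>2+\frac{2(N-1)}{N\gamma+2}$ and fails for $r\le1+\frac N{N\gamma+2}$, and we do not know what happens in between. The second concerns the Hele-Shaw limit. We obtain a constant independent of $\gamma$ only with the weight $p$ and without drift, whereas the unweighted $L^3$-estimates of \cite{DP21,DS24}, for smoother data, are uniform in $\gamma$. We do not know whether the constant in \eqref{eq:intro} stays bounded as $\gamma\to\infty$.

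\end{document}
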